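\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{add}[prop]{Addendum}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tmin}{T_{\mathrm{min}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Critical orbits and systolic ratio]{Integrable contact forms
with few critical orbits and large systolic ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiges, Hedicke and Sa\u{g}lam have shown that Bott-integrable contact
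forms satisfy no systolic inequality. We prove that for each
Bott-integrable contact structure on a closed $3$-manifold the systolic
ratio remains unbounded when the number of critical orbits is
fixed at a suitable value. Our count is optimal up to a
universal factor; on the standard $3$-sphere, four critical orbits
suffice and three do not. By contrast, the forms sharing one Bott integral
obey a systolic inequality if its Reeb graph is a tree.
We also construct Liouville-integrable contact forms of large systolic
ratio in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
A systolic inequality bounds the length of a shortest closed orbit in terms
of volume. For geodesic flows such inequalities go back to Loewner and Pu;
\'Alvarez Paiva and Balacheff \cite{apba14} placed them in the context
of Reeb dynamics. Let $\alpha$ be a contact form on a closed, connected
manifold $M$ of dimension $2n+1$. Write $\Tmin(M,\alpha)$ for the least
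period of a closed Reeb orbit ($\infty$ if there is none), and
$\vol(M,\alpha)$ for the total mass of $\alpha\wedge(\rmd\alpha)^n$.
The \emph{systolic ratio} is
\[ \rho(M,\alpha):=\frac{\Tmin(M,\alpha)^{n+1}}{\vol(M,\alpha)}.\]

Fixing the contact structure does not bound~$\rho$. This is due to
Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs18,abhs19} in
dimension three, and to Sa\u{g}lam \cite{sagl21} in general.
Bounds do hold near Zoll forms \cite{abbe23} and, by work of
Vialaret~\cite{vial}, for the invariant forms on a Seifert bundle of
non-zero Euler number.

A contact form on a $3$-manifold is \emph{Bott integrable}~\cite{ghs24} if
its Reeb flow preserves a non-constant Morse--Bott function~$f$, a
\emph{Bott integral}; its kernel is then called Bott integrable as well.
Vialaret \cite{vial} remarked that the examples of \cite{abhs18} on $S^3$
can be made integrable. Geiges, Hedicke and Sa\u{g}lam
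\cite[Theorem~1]{ghs-sys} proved that every Bott-integrable contact
structure on a closed $3$-manifold is defined by Bott-integrable forms
of arbitrarily large systolic ratio. Their construction gives no control
over the number $\nu(f)$ of components of the critical set $\Crit(f)$. It
therefore leaves room for a systolic inequality whose constant depends on
the contact structure and on~$\nu(f)$. Our main result rules this out.

To state it we need some terminology. The components of the level sets
of $f$ are the \emph{leaves}, and those meeting $\Crit(f)$ are
\emph{singular}. The finitely many components of the complement of the
singular leaves are the \emph{Lutz pieces}. Singular leaves and Lutz pieces
are the vertices and edges of the \emph{Reeb graph}. A Lutz piece $P$ is an
interval of tori, and the periods of $\alpha$ on these tori trace a
curve in $H^1(P;\R)\cong\R^2$. This curve turns monotonically about the
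origin, through an angle $\theta(P)$ that is finite by
Lemma~\ref{lem:ends}. The integers
\[ w(P):=\lfloor\theta(P)/\pi\rfloor+1
\quad\text{and}\quad w(\alpha,f):=\sum_Pw(P)\]
do not depend on the choice of bases.

\begin{thm}
\label{thm:main}
Let $\alpha$ be a contact form with Bott integral $f$ on a closed
$3$-manifold~$M$. For every $C>0$ there is a contact form $\beta$ with
$\ker\beta=\ker\alpha$ and $\rho(M,\beta)>C$ that has a Bott integral
whose critical set consists of $\Crit(f)$ and exactly $2w(\alpha,f)$
further periodic orbits.
\end{thm}

The point is that $w(\alpha,f)$ is independent of~$C$. Each Bott-integrable
contact structure $\xi$ admits a pair $(\alpha,f)$ for which $\Crit(f)$
consists of periodic orbits only \cite[Theorem~2.1]{ghs-ot}, so a fixed
number of critical orbits suffices for all~$C$.

Let $N(\xi)$ be the least
number $N$ such that $\rho$ is unbounded on the forms that define $\xi$ and
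have a Bott integral with $\nu(f)\leq N$. Theorem~\ref{thm:main} says that
$N(\xi)$ is finite. The next theorem shows that little more can be asked.

\begin{thm}
\label{thm:sharp}
Let $\alpha$ be a contact form with Bott integral $f$ on a closed
$3$-manifold~$M$.
\begin{enumerate}[(a)]
\item If the Reeb graph of $f$ is a tree, as is always the case
for $b_1(M)=0$, then $\rho(M,\alpha)$ is bounded by a constant that depends
only on~$f$.
\item If $M=S^3$ and at most three components of $\Crit(f)$ are circles,
then $\rho(M,\alpha)\leq 6$.
\item If $\rho(M,\alpha)\geq 32$, then $w(\alpha,f)\leq 8\nu(f)$.
\end{enumerate}
\end{thm}

By (a), the integral in Theorem~\ref{thm:main} cannot in general be chosen
independently of~$C$. The standard form on $S^3\subset\C^2$ with
$f=|z_1|^2$ has $\nu=2$ and $w=1$, so (b) gives
\[ N(\xi_{\mathrm{st}})=4.\]
For arbitrary~$\xi$, let $m(\xi)$ be the minimum of $\nu(f)+2w(\alpha,f)$
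over all Bott-integrable pairs with $\ker\alpha=\xi$. Then
Theorem~\ref{thm:main} and (c) give $m(\xi)/17\leq N(\xi)\leq m(\xi)$.

The construction also works in higher dimensions, if no condition is
placed on the singularities of the integrals. We call a contact form on
$M^{2n+1}$ \emph{Liouville integrable} if there are smooth functions
$f_1,\ldots,f_n$ on~$M$, with differentials independent almost everywhere,
such that $\rme^z,\rme^zf_1,\ldots,\rme^zf_n$ Poisson commute on the
symplectisation $\bigl(\R\times M,\rmd(\rme^z\alpha)\bigr)$.

\begin{thm}
\label{thm:higher}
If a contact structure on a closed manifold of dimension $2n+1\geq 3$ is
defined by a Liouville-integrable contact form, then it is defined by such
forms with arbitrarily large systolic ratio.
\end{thm}

The plan of first straightening the period curves and then inserting plugs
is that of~\cite{ghs-sys}. We depart from it in two ways. In
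Section~\ref{section:ends} we bound the Reeb vector field up to the ends of
the Lutz pieces. This allows us, in Section~\ref{section:polygon}, to
use one coarse polygon in place of a fine approximation. Moreover, we tilt
its sides so that the flow over them has a very long period. A single
radial plug per side then suffices (Section~\ref{section:plug}), and
Theorem~\ref{thm:main} follows in Section~\ref{section:main}.
Theorem~\ref{thm:sharp} rests on lattice estimates, given in
Section~\ref{section:small}, and is proved in Section~\ref{section:sharp}.
Section~\ref{section:higher} deals with higher dimensions.

The hypothesis in Theorem~\ref{thm:sharp}(a) cannot be dropped:
in Example~\ref{ex:loop} the Reeb graph is a circle, and $\rho$ is unbounded
for one fixed integral. We do not know a complete description of the
functions with this property. Our estimates also yield a
systolic inequality for invariant forms on Seifert bundles of Euler
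number zero (Corollary~\ref{cor:invariant}), the case left open
in~\cite{vial}.

\section{Lutz pieces and their ends}
\label{section:ends}
Until Section~\ref{section:higher}, $M$ has dimension three.
By the Reeb--Liouville theorem \cite[Theorem~2.2]{ghs24} and its proof
(cf.\ \cite[Remark~3]{ghs-sys}), a Lutz piece $P$ has coordinates
$(r,x_1,x_2)\in(r_-,r_+)\times(\R/\Z)^2$ in which $f=f(r)$, $f'\neq0$, and
\[ \alpha=h_1(r)\,\rmd x_1+h_2(r)\,\rmd x_2.\]
We order $x_1,x_2$ such that $\Delta:=h_1h_2'-h_2h_1'>0$. The Reeb
vector field $R_{\alpha}$ is constant on each torus, with value
$R(r)=(h_2',-h_1')/\Delta$. We regard $h(r)$ as an element of
$H^1(P;\R)$ and $R(r)$ as an element of $H_1(P;\R)$. Then
\begin{equation}
\label{eqn:basic}
\la h,R\ra=1,\quad \la h',R\ra=0,\quad
\vol(P,\alpha)=\int\Delta\,\rmd r,\quad
\theta(P)=\int\frac{\Delta}{|h|^2}\,\rmd r.
\end{equation}
The torus at $r$ contains closed orbits precisely when $R(r)$ is a positive
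multiple of a primitive vector $v\in\Z^2$. Their period is
\begin{equation}
\label{eqn:period}
\la h(r),v\ra=|v|/|R(r)|\geq 1/|R(r)|.
\end{equation}

A singular leaf $L$ is an \emph{elliptic} orbit (a circle of local extrema
of~$f$), a critical torus, a critical Klein bottle, or \emph{hyperbolic}.
In the last case it contains finitely many critical orbits, transverse to
which $f$ has a saddle. We write $T(\gamma)$ for the period of an
orbit~$\gamma$.

To two kinds of ends of Lutz pieces we attach a primitive class
$\pm F\in H_1(P;\Z)$, chosen in terms of $f$ alone.
For hyperbolic $L$ we use the following theorem of Fomenko; see
\cite[Section~3.5]{bofo04} and~\cite{zung96}. If $U$ is the component of
$\{|f-f(L)|\leq\delta\}$ containing~$L$, with $\delta$ small, then
$U$ carries an effective, fixed-point free circle action preserving~$f$.
The critical orbits are orbits of this action with stabiliser of order one
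or two, and all other orbits are free. We fix such an action and let $F$ be
the class of a free orbit.

If $L$ is a Klein bottle, the tubular neighbourhood has a double cover
$(-\delta,\delta)\times T^2$ on which $f=f(L)\pm r^2$. The deck
transformation acts on $H_1(T^2)=H_1(P)$ as a reflection, and we let $F$
span its fixed line.

\begin{lem}
\label{lem:ends}
On each Lutz piece $R$ is bounded, $h$ has non-zero limits at both ends,
and $\theta(P)<\infty$. The limit $h_L$ at an end adjacent to $L$ has the
following properties.
\begin{enumerate}[(i)]
\item If $L$ is an elliptic orbit~$\gamma$, then $h_L$ vanishes on the
meridian and equals $T(\gamma)$ on a longitude.
\item If $L$ is hyperbolic or a Klein bottle, then
$|\la h_L,F\ra|\geq\Tmin(M,\alpha)$, and $R$ tends to $F/\la h_L,F\ra$.
For a Klein bottle, the line $\R h_L$ depends only on~$f$.
\item If $L$ is hyperbolic, the limits at the ends in $U$ are the
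restrictions of one class $a_L\in H^1(U;\R)$. We have
$|\la a_L,F\ra|=kT(\gamma)$ for some critical orbit $\gamma\subset L$,
where $k$ is the order of its stabiliser.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $R$ is bounded near an end. Since $|h'|=\Delta|R|$ and $\Delta$ is
integrable, $h$ converges there. Also $|h|\geq1/|R|$, so the limit is
non-zero and the angle is finite. To bound $R$ we use that for a closed
$1$-form $\eta$ on the end, $\la[\eta],R(r)\ra$ is the mean value of
$\eta(R_{\alpha})$ over the torus at~$r$. The measure in question is, up to
normalisation, the quotient $\Omega_r$ of $\alpha\wedge\rmd\alpha$
by~$\rmd f$.

Near an elliptic orbit we have $f=f(L)\pm|z|^2$ on $S^1\times D^2$.
The $D^2$-component of $R_{\alpha}$ is $O(|z|)$, so the angular forms of
both factors are bounded on~$R_{\alpha}$. Thus $R$ is bounded. Integrating
$\alpha$ over meridians and longitudes gives~(i).

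Near a critical torus we have $f=f(L)\pm r^2$, and $r$ is a regular
integral. The Reeb--Liouville theorem, applied to~$r$, shows that $h$ and
$R$ extend smoothly to $r=0$. The same holds on the double cover near a Klein
bottle. There $h(0)$ and $R(0)$ are fixed by the deck transformation. In
particular, the lifted flow at $r=0$ is periodic with period
$|\la h(0),F\ra|$, which proves (ii) in this case.

Now let $L$ be hyperbolic, and let $E$ be a component of $U\setminus L$.
The oriented orbifold $U/S^1$ has non-empty boundary, so the curvature of a
connection form has a basic primitive. Hence there is a closed form
$\eta_1$ on $U$ with $\la[\eta_1],F\ra=1$.

The quotient $E/S^1$ is an
annulus foliated by circles. Near a regular point of $L/S^1$ in its closure
choose coordinates $(f,y)$. For a non-negative bump function~$\chi$, the
form $\chi(y)\,\rmd y$ lifts to a bounded closed form $\eta_2$ on the part
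of $E$ close to~$L$. It vanishes on $F$ and is not exact. So
$[\eta_1],[\eta_2]$ form a basis of $H^1(E;\R)$, and $R$ is bounded.

The support of $\eta_2$ stays away from $\Crit(f)$, so its
$\Omega_r$-measure is bounded. The total mass of $\Omega_r$ diverges
logarithmically, because $E$ contains a quadrant of a chart $f=f(L)+xy$
at some critical orbit~$\gamma$. Therefore $\la[\eta_2],R\ra\to0$.
Together with $\la h,R\ra=1$ this gives $R\to F/\la h_L,F\ra$. The number
$\la h,F\ra$ is the integral of $\alpha$ over an orbit of the action. If we
let that orbit tend to~$\gamma$, we find $|\la h_L,F\ra|=kT(\gamma)$.

Finally, let $U'\subset U$ be defined by a smaller~$\delta$. For each closed
$1$-form $\eta$ on~$U$,
\[ \int_{\partial U'}\alpha\wedge\eta=\int_{U'}\rmd\alpha\wedge\eta
\longrightarrow0\quad\text{as $U'$ shrinks to $L$}.\]
So the limits of $h$ form a class in $H^1(\partial U;\R)$ that annihilates
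the image of $H^1(U;\R)$ under the cup product. By Poincar\'e--Lefschetz
duality this image is its own annihilator, and (iii) follows.
\end{proof}

\section{Polygonal Lutz forms}
\label{section:polygon}
We now move almost all the volume into $w(\alpha,f)$ regions with
periodic Reeb flow, without changing the contact structure or the integral.

\begin{prop}
\label{prop:polygon}
There are constants $t,V>0$, depending only on $(\alpha,f)$, with the
following property. For every $\varepsilon>0$ there is a contact form
$\alpha'$ with kernel $\ker\alpha$ and Bott integral~$f$, and there are
$w(\alpha,f)$ disjoint compact thickened tori $W_j\subset M$, such that:
\begin{enumerate}[(i)]
\item $\Tmin(M,\alpha')\geq t$ and $\vol(M,\alpha')\leq V$;
\item the complement of the $W_j$ has $\alpha'$-volume less
than~$\varepsilon$;
\item $W_j$ has coordinates $(p,x,s)\in[p_0,p_1]\times(\R/\Z)^2$ with
$\alpha'=K_j\,\rmd s+p\,\rmd x$ for a constant $K_j>1/\varepsilon$, and
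with $f=f(p)$, $f'\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat one Lutz piece $P$ by a compactly supported change.
We parametrise $h$ by its polar angle,
\[ h(\phi)=\rme^{\sigma(\phi)}(\cos\phi,\sin\phi),\qquad
\phi_0<\phi<\phi_0+\theta(P).\]
Then
\begin{equation}
\label{eqn:polar}
\Delta=\rme^{2\sigma}\quad\text{and}\quad
|R|^2=\rme^{-2\sigma}\bigl(1+(\sigma')^2\bigr).
\end{equation}
By Lemma~\ref{lem:ends}, $\sigma$ extends to a Lipschitz function on the
closed interval. A change of $\sigma$ multiplies $\alpha$ by a positive
function and keeps $f$ an integral.

Put $m=w(P)$, $\phi_j=\phi_0+j\theta(P)/m$ and $I_j=[\phi_{j-1},\phi_j]$
for $j=1,\ldots,m$. These intervals are shorter than~$\pi$. So the chord
from $h(\phi_{j-1})$ to $h(\phi_j)$ is described in the same way
by a smooth function $\sigma_j^0$ on~$I_j$, equal to $\sigma$ at the end
points. Let $\Lambda$ be a Lipschitz constant for all the functions
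$\sigma_j^0-\sigma$.

Let $\delta>0$ be small. The primitive vectors of length above any given
bound have dense directions. We can therefore move the line through the
$j$th chord, arbitrarily little, to a line $\{\la\,\cdot\,,v_j\ra=K_j\}$ with
$v_j\in\Z^2$ primitive and $K_j>1/\varepsilon$. We do this such that the
corresponding function $\sigma_j$ is $\delta$-close to $\sigma_j^0$ in
$C^1(I_j)$. Let $I_j'=[\phi_{j-1}+\delta,\phi_j-\delta]$. Choose
$\chi_j\co I_j\to[0,1]$, supported in the interior, with $\chi_j=1$
on $I_j'$ and $|\chi_j'|\leq2/\delta$. Define $\alpha'$ by
\[ \tilde{\sigma}:=\sigma+\sum_j\chi_j\cdot(\sigma_j-\sigma).\]

Where $\chi_j'\neq0$ we have $|\sigma_j-\sigma|\leq(\Lambda+1)\delta$. Hence
$\tilde{\sigma}$ and $\tilde{\sigma}'$ are bounded independently of $\delta$
and~$\varepsilon$. Since the orbits in the singular leaves are unchanged,
(i) follows from \eqref{eqn:period} and~\eqref{eqn:polar}. The complement of
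the sets $W_j:=I_j'\times T^2$ in $P$ has volume $O(\delta)$, and the
singular leaves have volume zero. This gives~(ii). For (iii), choose
integral linear coordinates $(x,s)$ on $T^2$ with $\partial_s=v_j$. The
coefficient of $\rmd s$ in $\alpha'$ is then~$K_j$, and by the contact
condition the coefficient $p$ of $\rmd x$ is a coordinate on~$I_j'$.
\end{proof}

\section{A plug with two critical orbits}
\label{section:plug}
The plug of \cite{abhs18,abhs19,sagl21} is built from two maps. The first
lengthens the orbits, and the second, a radial twist on many small balls,
removes volume. Our orbits are long already, so we need only the radial
twist. We write it down explicitly, in any dimension. On $\C^n$ put
$u_i=\pi|z_i|^2$, $\vartheta_i=\arg(z_i)/2\pi$, $u=\sum u_i$ and
$\lambda_0=\sum u_i\,\rmd\vartheta_i$.

\begin{prop}
\label{prop:plug}
Let $\lambda$ be a primitive of $\rmd\lambda_0$ on the ball
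$B=\{u\leq a\}$, and let $0<t<K$. There is a contact form $\beta$ on
$B\times\R/\Z$ such that:
\begin{enumerate}[(i)]
\item $\beta$ is homotopic to $K\,\rmd s+\lambda$ through contact forms that
equal $K\,\rmd s+\lambda$ on a fixed neighbourhood of the boundary;
\item after adding a function on $B$ to the coordinate~$s$, we have
$\beta=H(u)\,\rmd s+\lambda_0$, and $u$ is invariant under the Reeb flow;
\item the least period of a closed Reeb orbit is~$t$;
\item the volume of $\beta$ is less than $2t/K$ times that of
$K\,\rmd s+\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda=\lambda_0+\rmd S$. After replacing $s$ by $s+S/K$ we may
assume $\lambda=\lambda_0$. For $a'<a$ choose a smooth concave function $H$ on
$[0,a]$ that is affine on $[0,a']$, with $H(0)=t$ and $H=K$ near~$a$.
The function $\tau:=H-uH'$ is non-decreasing. It equals $t$ on $[0,a']$ and
$K$ near~$a$. For $\beta:=H(u)\,\rmd s+\lambda_0$ one computes
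\[ \beta\wedge(\rmd\beta)^n=\tau\,\rmd s\wedge(\rmd\lambda_0)^n,\qquad
R_{\beta}=\frac{1}{\tau}
\Bigl(\partial_s-H'\sum_i\partial_{\vartheta_i}\Bigr).\]
As $\tau$ is linear in~$H$, linear interpolation between $H$ and $K$
gives~(i). Each period is a positive integer multiple of a value of~$\tau$,
and the orbit over the centre has period~$t$. Condition (iv) holds for $a'$
close to~$a$.
\end{proof}

\begin{add}
\label{add:plug}
Let $W=A\times\R/\Z$, where $A=[p_0,p_1]\times\R/\Z$, with contact form
$\alpha'=K\,\rmd s+p\,\rmd x$ and a function $f(p)$ with $f'\neq0$. For
$0<t<K$, the form $\alpha'$ is homotopic through contact forms, relative to a
neighbourhood of~$\partial W$, to a form $\beta$ with
\[ \Tmin(W,\beta)=t,\qquad \vol(W,\beta)<\frac{3t}{K}\vol(W,\alpha').\]
This form has a Bott integral that equals $f$ near $\partial W$ and whose
critical set consists of two periodic orbits.
\end{add}

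\begin{proof}
Choose a smooth closed disc in the interior of $(A,\rmd p\wedge\rmd x)$ that
takes up the fraction $1-t/K$ of the area. By Moser's method it is the
image of an area-preserving embedding $\psi$ of a round disc~$B$. Apply
Proposition~\ref{prop:plug} over $\psi(B)$. This gives~$\beta$.

Introduce a cancelling pair of a minimum and a saddle into the function $f$
on~$A$, as in \cite[Proposition~2.6]{ghs24}, and call the result~$k$. The
Morse lemma at the minimum provides an orientation-preserving embedding
$\psi_0$ of $B$ into the interior of $A$ such that $k\circ\psi_0$ is a
function of~$u$. By the disc theorem \cite[Section~8.3]{hirs76} there is a
diffeomorphism $\Phi$ of~$A$, equal to the identity near~$\partial A$, with
$\Phi\circ\psi=\psi_0$. The lift of $k\circ\Phi$ to $W$ is a function of $u$
over $\psi(B)$, and elsewhere $R_{\beta}=\partial_s/K$. So this lift
is the required integral.
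\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:main}
Take $t$ and $V$ from Proposition~\ref{prop:polygon}, and apply that
proposition with $\varepsilon<1/t$. Then $K_j>t$, and we can apply
Addendum~\ref{add:plug} to each~$W_j$. We obtain a contact form $\beta$ with
a Bott integral whose critical set consists of $\Crit(f)$ and two orbits in
each~$W_j$. Furthermore,
\[ \Tmin(M,\beta)=t\quad\text{and}\quad
\vol(M,\beta)<\varepsilon+\sum_j\frac{3t}{K_j}\vol(W_j,\alpha')
\leq\varepsilon(1+3tV).\]
Since $t$ and $V$ do not depend on~$\varepsilon$, we have $\rho(M,\beta)>C$
for small~$\varepsilon$. Gray stability gives a diffeomorphism, supported in
the~$W_j$, that pulls $\ker\beta$ back to $\ker\alpha$. Pulling back $\beta$
and its integral completes the proof.\qed

\section{Lutz pieces of small volume}
\label{section:small}
Throughout this section we assume $\Tmin(M,\alpha)=1$. By
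\eqref{eqn:period}, every rational Reeb direction then constrains the
curve~$h$. The use of these constraints to bound the volume, by way of a
potential such as the function $G$ below, follows Vialaret~\cite{vial}. For
convex closed curves the link with the geometry of numbers appears
in~\cite{abt16}.

For a basis $v_1,v_2$ of the lattice $H_1(P;\Z)$ we now write
$h_i=\la h,v_i\ra$ and $R=R_1v_1+R_2v_2$, so that
$(h_1',h_2')=\pm\Delta\cdot(-R_2,R_1)$. On an interval where $R_1>0$ we can
use $u=h_2$ as parameter and write $h_1=G(u)$. By~\eqref{eqn:basic},
\[ -G'=R_2/R_1,\qquad \tau:=G-uG'=1/R_1,\]
and the volume over this interval is $\int\tau\,\rmd u$.

\begin{lem}
\label{lem:return}
Suppose $R_1>0$ on an interval where $u$ runs through $(y,y')$, with
$y\geq0$, and let $x$ be the limit of $G$ at~$y$. If $y=0$, or if $R_2>0$ on
this interval, then
\[ \tau(u)\geq\min\{1,x+y\}-u.\]
\end{lem}

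\begin{proof}
Wherever $-G'$ equals an integer~$q$, the vector $R$ is a positive multiple
of $v_1+qv_2$, and $\tau=G+qu$ is a period. So $\tau\geq1$ at such points.

At any other point $u$ put $q=\lfloor-G'(u)\rfloor$. Let $u_0\geq y$ be
minimal such that $q<-G'<q+1$ on $(u_0,u]$. Then
\[ \tau(u)\geq G(u)+qu\geq G(u_0)+qu_0-(u-u_0).\]
If $u_0>y$, then $-G'(u_0)\in\{q,q+1\}$, so
$G(u_0)+qu_0\geq\tau(u_0)-u_0\geq1-u_0$, and $\tau(u)\geq1-u$.
If $u_0=y$, then $qy\geq0$ by hypothesis, and $\tau(u)\geq x+y-u$.
\end{proof}

In the next lemma, a dot denotes the intersection product on the torus.

\begin{lem}
\label{lem:elliptic}
Suppose $P$ has an elliptic end with meridian~$\mu$, and
$\vol(P,\alpha)<1/2$. Then $|\la h,\mu\ra|$ increases from $0$ at this end to
a limit $b\leq2\vol(P,\alpha)$ at the other, and
$|R\cdot\mu|\leq1/(1-b)$ on~$P$.
\end{lem}

\begin{proof}
Let $v_1$ be a longitude of the elliptic orbit~$\gamma$, and $v_2=\pm\mu$.
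By Lemma~\ref{lem:ends}, $(h_1,h_2)\to(T(\gamma),0)$ and
$R_1\to1/T(\gamma)$ at this end. Choose the sign such that $u=h_2$
initially increases. At a zero of $R_1$ the number $|u|$ is a period.
So $R_1$ stays positive, and $u$ increasing, as long as $u<1$.
There Lemma~\ref{lem:return} gives $\tau\geq1-u$. Since the volume is less
than $1/2$, the supremum $b$ of $u$ is less than~$1$, and
$\vol(P,\alpha)\geq b-b^2/2\geq b/2$. Finally, $|R\cdot\mu|=1/\tau$.
\end{proof}

The following proposition says that it costs volume for $h$ to pass close to
the origin.

\begin{prop}
\label{prop:cone}
Let $\Gamma$ be the open cone spanned by a lattice basis $v_1,v_2$. Suppose
that $R(r_0)\in\Gamma$ and $h_1(r_0),h_2(r_0)\leq1/2$ for some~$r_0$.
Suppose further that on each side of $r_0$ one of the following holds:
\begin{enumerate}[(i)]
\item $R$ leaves~$\Gamma$;
\item the end of $P$ is elliptic;
\item the end of $P$ is hyperbolic or a Klein bottle, and
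$\pm F\notin\Gamma$.
\end{enumerate}
Then $\vol(P,\alpha)>1/32$.
\end{prop}

\begin{proof}
We first improve the basis. Suppose $h_1+h_2\leq1/2$ at~$r_0$. Then
$R_1\neq R_2$ there, for otherwise $h_1+h_2$ would be a period. So $R(r_0)$
lies in one of the two open cones into which $v_1+v_2$ divides~$\Gamma$, and
all hypotheses hold for that cone. Passing to it subtracts the smaller of
the numbers $R_1(r_0),R_2(r_0)$ from the larger. If this Euclidean algorithm
went on forever, both numbers would tend to zero. This is impossible, since
$1=R_1h_1+R_2h_2\leq(R_1+R_2)/2$ at every stage.

We may thus assume that
$x:=h_1(r_0)$ and $y:=h_2(r_0)$ satisfy $x,y\leq1/2<x+y$. In particular both
are positive, and by symmetry we may assume $x>1/4$.

While $R\in\Gamma$, the functions $h_1,h_2$ are strictly monotone in opposite
directions. Follow the curve from $r_0$ in the direction of increasing~$h_2$,
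for as long as $R\in\Gamma$. We claim that one of the terminal values of
$h_1,h_2$ is at least~$1$. If we stop inside~$P$, then $R$ is a positive
multiple of some~$v_i$, and $h_i$ is a period. If we reach an end as
in~(iii), then by Lemma~\ref{lem:ends} one of $\pm F$ lies in the closure
of~$\Gamma$. So it equals some~$v_i$, and the limit of $h_i$ is at least~$1$.
If we reach an elliptic orbit~$\gamma$, both limits lie in $T(\gamma)\Z$.
One of them is positive, because $R_1h_1+R_2h_2=1$ with $R_1,R_2$ positive
and bounded. This proves the claim.

Since $h_1\leq x$ along the way, $u=h_2$ runs through all of $(y,1)$.
Lemma~\ref{lem:return} now gives
\[ \vol(P,\alpha)\geq\int_y^{x+y}(x+y-u)\,\rmd u=\frac{x^2}{2}
>\frac{1}{32}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\label{section:sharp}
We rescale all forms such that $\Tmin=1$. In (a) and (b) we may assume that
$f$ has no critical tori. Indeed, such a torus separates~$M$, and
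$f=c\pm r^2$ near it. Replace $f$ by $2c-f$ on one side, and by a regular
function of $r$ near the torus. This changes neither the leaves nor the
other critical components. After this reduction, the vertices of degree one
in the Reeb graph are the elliptic orbits and Klein bottles, and all other
vertices are hyperbolic.

\begin{proof}[Proof of (a)]
Suppose there is a sequence of forms $\alpha_j$ with integral $f$ and
$\vol(M,\alpha_j)\to0$. We may assume that they induce the same orientation.

We first show that $\theta_j(P)\to0$ for every Lutz piece. Fix a lattice
basis of $H_1(P)$, and choose $D\geq1$ with $|F|\leq D$ for the classes at
the ends of~$P$. The primitive vectors of length at most $D$ divide the plane
into cones. Each cone is spanned by a lattice basis, since two consecutive
vectors form with the origin a triangle without further lattice points.
Suppose that $|h(r_0)|\leq1/(2D)$. By~\eqref{eqn:period}, $R(r_0)$ then lies
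in one of the open cones, and Proposition~\ref{prop:cone} gives a volume
greater than $1/32$. So for large $j$ we have $|h|>1/(2D)$ on~$P$, and
$\theta_j(P)\leq4D^2\vol(P,\alpha_j)$ by~\eqref{eqn:basic}.

Choose a vertex of degree one as the root of the tree. On each Lutz piece let
$r$ increase towards the root, and orient $T^2$ such that $\partial_r$
followed by $T^2$ gives the orientation of~$M$. The contact condition reads
$\int_{T^2}h'\wedge h>0$. So the line $\R h$ moves around the circle of
lines in $H^1(P;\R)$ in a direction that is independent of~$j$, which we call
positive. Say that a sequence in an oriented circle \emph{converges from
above} if it has a limit $\ell$ and eventually lies in every open arc that
starts at $\ell$ in the positive direction.

We claim that for each $P$ the lines $\R h$ of the $\alpha_j$, taken at the
terminal end of~$P$, converge from above. Since $0<\theta_j(P)\to0$, it
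suffices to show that the lines at the initial end are constant or converge
from above. If the initial vertex $L$ has degree one, they are constant by
Lemma~\ref{lem:ends}.

Otherwise $L$ is hyperbolic, with outgoing edge
$P_0=P$ and incoming edges $P_1,\ldots,P_k$, where $k\geq1$. By induction,
the claim holds for the incoming edges. Fix $\eta\in H^1(U;\R)$ with
$\la\eta,F\ra=1$. Then
\[ s_i:=\frac{1}{\la h,F\ra}\int_{T^2}h\wedge\eta\in\R\cup\{\infty\}\]
is a projective coordinate on the circle of lines in $H^1(P_i;\R)$. It is
positively oriented, since its derivative along a curve $h$ is
$\la h,F\ra^{-2}\int_{T^2}h'\wedge h$. At $L$ all the denominators equal
$\la a_L,F\ra\neq0$, and $\int_{\partial U}a_L\wedge\eta=0$. So the values at
$L$ are finite and satisfy
\[ s_0=s_1+\cdots+s_k.\]
As $j\to\infty$, each summand either tends to $-\infty$ or tends to a real
number through strictly larger values. The same is then true of~$s_0$, which
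proves the claim.

At the root, however, the line $\R h$ is independent of~$j$ by
Lemma~\ref{lem:ends}. A constant sequence does not converge from above, so we
have a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $\vol(S^3,\alpha)<1/6$. There are no Klein bottles in~$S^3$, so
the Reeb graph is a tree with at least two elliptic vertices. If there are no
other vertices, the meridian of one elliptic orbit is a longitude of the
other. Then the number $b$ of Lemma~\ref{lem:elliptic} is a period, which
contradicts $b<1/3$.

The only other possibility is a third vertex $L$ of degree two, containing a
single hyperbolic critical orbit~$\gamma$. If the circle action were free,
$U/S^1$ would be an orientable surface of Euler characteristic~$-1$, with an
odd number of boundary components. So $\gamma$ has stabiliser of order two,
$L/S^1$ is a circle, and $U$ is Seifert fibred over an annulus with one
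exceptional fibre. Consequently $H_1(U;\Z)$ is free with a basis
$\gamma,\zeta$, we have $F=\pm2\gamma$, and each boundary torus has a basis
$F,\zeta_i$ with $\zeta_i\equiv\zeta$ modulo~$\gamma$.

Let $P_1,P_2$ be the two Lutz pieces, with meridians $\mu_i$ and limits $b_i$
as in Lemma~\ref{lem:elliptic}. Put $q_i=|F\cdot\mu_i|$, where we may assume
$q_1\geq q_2$. Then $\mu_i\equiv\pm q_i\zeta$ modulo~$\gamma$. Since
$H_1(S^3)=0$, the classes $\mu_1,\mu_2$ form a basis of $H_1(U;\Z)$, and
Cramer's rule gives $\gamma=\pm q_2\mu_1\pm q_1\mu_2$. Evaluating $a_L$ on
this relation we obtain
\[ T(\gamma)\leq q_2b_1+q_1b_2\leq q_1(b_1+b_2).\]
In particular, $q_1>0$. At the hyperbolic end of $P_1$ we have
$R\to\pm F/(2T(\gamma))$, so Lemma~\ref{lem:elliptic} gives
$q_1(1-b_1)\leq2T(\gamma)$. Together these inequalities yield
$1\leq3(b_1+b_2)\leq6\vol(S^3,\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
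Here $\vol(M,\alpha)\leq1/32$. Suppose that $\theta(P)\geq4\pi$ for some~$P$.
Consider an arc of $h$ that subtends the angle $\pi/2$ and leaves an angle of
at least $7\pi/4$ on either side. If $|h|\geq1/2$ on this arc, the volume is
at least $\pi/8$. So the arc contains a point with $|h(r_0)|<1/2$, and by
\eqref{eqn:period} the vector $R(r_0)$ lies in an open quadrant~$\Gamma$. On
either side of $r_0$ the curve $h$ enters the opposite quadrant, and there
$\la h,R\ra=1$ forces $R\notin\Gamma$. This contradicts
Proposition~\ref{prop:cone}.

Hence $w(P)\leq4$ for all~$P$. Each end of a Lutz piece accumulates at some
component of $\Crit(f)$, and at most four ends accumulate at any one
component. So there are at most $2\nu(f)$ pieces.
\end{proof}

Statement (a) can fail as soon as the Reeb graph has a loop.

\begin{ex}
\label{ex:loop}
Let $\Sigma=\{z\in\C\co 1/2\leq|z^2-1|\leq2\}$. This is a disc with two
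holes, which are exchanged by $\iota(z)=-z$. The invariant function
$k=|z^2-1|$ has a single critical point, a saddle. Choose collar coordinates
$(r,x)$, with $x\in\R/\Z$ running anticlockwise and $r$ an increasing function
of~$k$, such that $r=-3$ on the outer boundary and $r=-2$ on the inner ones.
We arrange that $\iota$ identifies the coordinates on the inner collars and
acts by $x\mapsto x+1/2$ on the outer one. The integral of $r\,\rmd x$ over
the oriented boundary is $-3+2+2>0$. So this form extends from near the
boundary to a primitive $\lambda$ of an area form, which we make
$\iota$-invariant by averaging.

On $U=(\Sigma\times\R)/(z,s)\sim(\iota(z),s+1)$ take the contact form
$\rmd s+\varepsilon\lambda$, where $0<\varepsilon<1/3$. Its Reeb orbits have
periods $1$ and~$2$. Use the torus coordinates $(x_1,x_2)=(s,x-s/2)$ at the
outer boundary and $(x_1,x_2)=(s/2,x)$ at the inner one. There the form equals
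\[ (1+\varepsilon r/2)\,\rmd x_1+\varepsilon r\,\rmd x_2
\quad\text{and}\quad 2\,\rmd x_1+\varepsilon r\,\rmd x_2,\]
respectively. Join the two boundary tori by $[-3,-2]\times T^2$, with
\[ h_1=(1-\chi)(1+\varepsilon r/2)+2\chi,\qquad h_2=\varepsilon r.\]
Here $\chi(r)$ is non-decreasing, equal to $0$ near $-3$ and to $1$ near~$-2$.
Since $h_1'\geq0$ and $r<0$, we have $\tau=h_1-rh_1'\geq1/2$. Moreover,
$\Delta=\varepsilon\tau$ and $\rmd x_1(R)=1/\tau$.

We obtain contact forms on a closed manifold with $\Tmin\geq1/2$ and volume
$O(\varepsilon)$. Any extension of $k$ by a Morse function of $r$ is a Bott
integral for all of them.
\end{ex}

We add an application to invariant forms. Here and in the next section we use
that $\Tmin(M,\rme^g\alpha)$ is lower semicontinuous in $g$ with respect to
the $C^1$-topology, in any dimension. Indeed, the Reeb vector field varies
$C^0$-continuously, a finite cover by flow boxes excludes very short orbits,
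and closed orbits of bounded period subconverge by the Arzel\`a--Ascoli
theorem.

\begin{cor}
\label{cor:invariant}
Let $\alpha$ be a contact form on a closed $3$-manifold, invariant under an
effective, fixed-point free circle action with generator~$X$. If $\alpha(X)$
has a zero, then $\rho(M,\alpha)\leq32$. This applies to all invariant
contact forms if the Euler number vanishes.
\end{cor}

\begin{proof}
Put $f=\alpha(X)$, with $X$ of period~$1$. If $f$ has no zero, then $\alpha/f$
is a connection form with nowhere vanishing curvature, so the Euler number is
non-zero. This proves the last assertion.

Since $\rmd f=-i_X\rmd\alpha$, the function $f$ is an integral, and its
critical values are non-zero integer multiples of periods. By the density of
equivariant Morse functions~\cite{wass69}, we can approximate $f$ by invariant
functions $\tilde{f}$, equal to $f$ near $\{f=0\}$, whose critical set
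consists of finitely many non-degenerate orbits. After passing to
$(\tilde{f}/f)\alpha$ and rescaling, we may assume that $f$ is a Bott integral
without critical surfaces and that $\Tmin=1$.

Let $P$ be a Lutz piece with $f(r_0)=0$, and let $v_2=F$ be the class of the
orbits of~$X$. Then $u=f$ takes all values in $(-1,1)$ on~$P$. Choose $v_1$
such that $0\leq R_2<R_1$ at~$r_0$, and put $x=h_1(r_0)$. If $x>1/2$, then
Lemma~\ref{lem:return} gives $\vol(P,\alpha)\geq1/8$. Otherwise $x$ is not a
period, so $R_2(r_0)>0$. Proposition~\ref{prop:cone} then applies to the cone
spanned by $v_1$ and $v_1+F$.
\end{proof}

According to~\cite{zhzh26}, Balacheff, Vialaret and Vogel have announced the
bound $4/9$ for the boundaries of $T^2$-invariant star-shaped domains in
$T^*T^2$, in work on invariant forms on circle bundles. We have not seen that
work, which may overlap with this corollary.

\section{Proof of Theorem~\ref{thm:higher}}
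\label{section:higher}
Now let $\dim M=2n+1$. By a \emph{Lutz chart} we mean an open subset
$O\times T^{n+1}$ of~$M$, with $O\subset\R^n$ open, on which
$\alpha=\sum_{i=0}^nh_i(r)\,\rmd x_i$. The Reeb vector field on such a chart
is given by the vector $R(r)\in\R^{n+1}$ with $\la h,R\ra=1$ and
$\la\rmd h,R\ra=0$.

\begin{lem}
\label{lem:charts}
A contact form is Liouville integrable if and only if $M$ is covered, up to a
null set, by at most countably many disjoint Lutz charts.
\end{lem}

\begin{proof}
Given integrals $f_1,\ldots,f_n$, their regular levels form an open set. It
has full measure by Sard's theorem and independence almost everywhere. By the
contact action-angle theorem~\cite{jova12}, each component of a regular level
has a neighbourhood that is a Lutz chart whose tori are components of levels.
Choose a countable cover by such charts, each relatively compact in a
larger one and with boundary of measure zero. Then remove from each chart the
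closures of its predecessors.

Conversely, fill the bases $O$ of the charts, up to a null set, with countably
many disjoint closed balls. Identify each with the unit ball. The map
$r\mapsto\rme^{-1/(1-|r|^2)}r$ extends by zero to a smooth map $M\to\R^n$,
which has rank $n$ almost everywhere over that ball. A sum of these maps with
rapidly decreasing positive coefficients converges in $C^{\infty}$ and defines
$f_1,\ldots,f_n$. The Poisson brackets vanish over the charts, because
the tori are Lagrangian in the symplectisation. By continuity they vanish
everywhere.
\end{proof}

Let $\alpha$ be Liouville integrable. Choose $t>0$ and an open
$C^1$-neighbourhood $\mathcal{U}$ of $0\in C^{\infty}(M)$ such that
$\Tmin(M,\rme^g\alpha)\geq t$ and $\rme^{(n+1)g}\leq2$ for $g\in\mathcal{U}$.
Fix $0<\varepsilon<1/t$.

In the bases of the Lutz charts choose finitely many closed dyadic cubes with
disjoint interiors that carry all but $\varepsilon$ of the volume. Subdivide
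them into cubes $Q$ of side $\delta$ with centres~$r_Q$. Let $Q'\subset Q$ be
concentric smaller cubes, with a ratio of sides independent of~$\delta$, that
carry all but $2\varepsilon$ of the volume. Choose cut-off functions $\chi_Q$,
supported in the interior of~$Q$, with $\chi_Q=1$ on $Q'$ and
$|\rmd\chi_Q|=O(1/\delta)$. The function $\log\la h(r),R(r_Q)\ra$ and its
differential vanish at~$r_Q$. Hence
\[ g:=-\sum_Q\chi_Q(r)\log\la h(r),R(r_Q)\ra\]
has $C^1$-norm $O(\delta)$, and we fix $\delta$ such that $g\in\mathcal{U}$.
In this formula we now replace each $R(r_Q)$ by a vector $v_Q/K_Q$, with
$v_Q\in\Z^{n+1}$ primitive and $K_Q>1/\varepsilon$, so close to $R(r_Q)$ that
$g$ stays in~$\mathcal{U}$.

Over $Q'$ we then have $\la\rme^gh,v_Q\ra=K_Q$. In torus coordinates with
$\partial_s=v_Q$, this means $\rme^g\alpha=K_Q\,\rmd s+\lambda$, where
$\rmd\lambda$ is a symplectic form on $Q'\times T^n$. By the theorems of
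Darboux and Vitali, the interior of $Q'\times T^n$ is filled, up to a null
set, by countably many disjoint symplectically embedded closed round balls.
Apply Proposition~\ref{prop:plug} to finitely many of them, chosen to carry at
least the fraction $1-t/K_Q$ of the volume. The resulting form $\beta$
satisfies
\[ \Tmin(M,\beta)=t\quad\text{and}\quad
\vol(M,\beta)\leq4\varepsilon+6t\varepsilon\vol(M,\alpha).\]

Over each ball, whether modified or not, $\beta$ can be written as
$H(u)\,\rmd s+\lambda_0$. So the interior points with $u_1\cdots u_n\neq0$
form a Lutz chart. The parts of the old charts outside the cubes $Q'$ are
Lutz charts for $\beta$ as well, since $g$ is a function of $r$ there. By
Lemma~\ref{lem:charts}, $\beta$ is Liouville integrable. Gray stability lets
us arrange $\ker\beta=\ker\alpha$. As $t$ does not depend on~$\varepsilon$,
the systolic ratio tends to infinity for $\varepsilon\to0$.\qed

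\end{document}
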